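\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\khat}{\hat{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dO}{{\partial\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Viscoelastic boundary damping on Lipschitz domains]{Optimal decay rates for the wave equation with viscoelastic boundary damping on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation on a bounded Lipschitz domain with a boundary condition given by a completely monotonic integrable memory kernel $k\neq0$. We prove that the resolvent of the generator grows along the imaginary axis like $1/\Re\khat(is)$. The upper and lower bounds match and need no further hypothesis on the domain or the kernel. We then determine the decay rate of the energy for every such kernel, up to constant factors in size and in time. This settles three questions of Stahn. The upper bound rests on an estimate of Helmholtz solutions by their Cauchy data, which also gives the sharp high-frequency bound for the interior impedance problem on every Lipschitz domain.
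\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$, $d\geq1$, be a bounded Lipschitz domain with outward normal $n$. Sound in a cavity with viscoelastic walls is described by
\begin{equation}\label{eq:wave}
 \begin{cases}
  U_{tt}-\Delta U=0 & \text{in }\Omega,\\
  \partial_nU+k*U_t=0 & \text{on }\dO,
 \end{cases}
\end{equation}
where $*$ is convolution in time. Throughout, the kernel $k\neq0$ is completely monotonic and integrable. Equivalently, $k(t)=\int e^{-\tau t}d\nu(\tau)$ for a positive measure $\nu\neq0$ on $(0,\infty)$ with $\int\tau^{-1}d\nu<\infty$. Put $S=\{0\}\cup\supp\nu$. The acoustic impedance and its real part on the imaginary axis are
\[
 \khat(z)=\int\frac{d\nu(\tau)}{z+\tau}\quad(z\notin-S),\qquad
 \rho(s)=\Re\khat(is)=\int\frac{\tau\,d\nu(\tau)}{\tau^2+s^2}.
\]
On $[0,\infty)$ the function $\rho$ is continuous and decreases strictly to $0$, and $\rho(s/2)\leq4\rho(s)$. We write $M=1/\rho$.

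A state $\xx=(p,v,\psi)$ consists of the pressure $p=U_t$, the velocity $v=-\nabla U$ and the boundary memory $\psi(\tau)=\int_0^\infty e^{-\tau r}U_t(t-r)\,dr$. Its energy is
\[
 E(\xx)=\int_\Omega\abs{p}^2+\abs{v}^2\,dx+\int_0^\infty\!\!\int_\dO\abs{\psi}^2\,dS\,d\nu .
\]
The evolution takes the form $\dot\xx+\A\xx=0$, and $-\A$ generates a contraction semigroup \cite{DFMP}. We write $E(t,\xx_0)$ for the energy at time $t$ and $E_1(\xx_0)=E(\xx_0)+E(\A\xx_0)$. The problem is to find the uniform decay rate of $E(t,\xx_0)$ for classical initial states.

Stahn \cite[Theorems 4 and 9]{Stahn} proved $\norm{(is+\A)^{-1}}\leq CM(\abs s)$ for $\abs s\geq1$ under two hypotheses. The first is a two-sided bound for the boundary values of Neumann spectral clusters. It involves an exponent $\alpha<1$, and holds with $\alpha=2/3$ on smooth domains \cite{BHT}. The second is $|\khat(is)|^3/\rho(s)^2=o(s^{-\alpha}/\log s)$. He obtained matching lower bounds on the interval and, for special kernels, on the disk. His paper ends with three questions.
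\begin{enumerate}
 \item[1.] Is the resolvent bound optimal? He conjectured that every Lipschitz domain has a sequence of eigenvalues which shows this.
 \item[2.] Can the hypothesis on $\khat$ be removed?
 \item[3.] Do the decay estimates known on the interval hold on every Lipschitz domain, and even without the logarithmic loss of \cite{BD}?
\end{enumerate}

On the interval, Rozendaal, Seifert and Stahn \cite{RSS} later characterized the absence of this loss by the positive increase of $M$. In higher dimensions Akil and Wehbe \cite{AW} obtained polynomial rates for fractional kernels under geometric conditions, by comparison with frictional boundary damping; see \cite{AHR} for an abstract transfer result of this kind. A sharp comparison requires the sharp bound for the interior impedance problem. That bound is known for domains which are star-shaped with respect to a ball \cite{Melenk,CF} and for $C^\infty$ domains \cite{BSW}. For general Lipschitz domains, the earlier bounds that we know of lose positive powers of the frequency \cite{Spence}.

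Our main results are Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:decay}. They hold for all $\Omega$ and $k$ as above. The first two give
\begin{equation}\label{eq:main}
 \frac{c}{\Re\khat(is)}\leq\sup_{1\leq\abs\sigma\leq s}\norm{(i\sigma+\A)^{-1}}\leq\frac{C}{\Re\khat(is)}\qquad(s\geq1)
\end{equation}
and produce the conjectured eigenvalues. So the answer to Questions 1 and 2 is yes, and the hypothesis on the domain is unnecessary too. The third gives the decay rate. If $\A$ is invertible it reads
\begin{equation}\label{eq:rate}
 c\,\Phi(Ct)^2\leq\sup_{E_1(\xx_0)\leq1}E(t,\xx_0)\leq C\,\Phi(ct)^2,\qquad
 \Phi(t)=\sup_{s\geq1}\frac{e^{-t\rho(s)}}{s}.
\end{equation}
If $\A$ is not invertible, one explicit term has to be added. Question 3 is answered in Proposition \ref{prop:Q3}.

Section \ref{sec:semigroup} recalls the semigroup setting. The upper and lower bounds in \eqref{eq:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the decay rate in Section \ref{sec:decay}. Section \ref{sec:examples} gives examples and Section \ref{sec:further} two open problems. The facts on Lipschitz domains that we use are listed in Appendix \ref{apx}.

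\section{The semigroup setting}\label{sec:semigroup}
Let $\Gamma$ be the trace operator. For functions, $\norm\cdot$ is the norm of $L^2(\Omega)$ and $\norm\cdot_\partial$ the norm of $L^2(\dO)$, applied to the trace where necessary. Constants $c,C>0$ depend only on $\Omega$ and $k$ and may change from line to line.

The space $\Ho=L^2(\Omega)\times\nabla H^1(\Omega)\times L^2_\nu((0,\infty);L^2(\dO))$ carries the norm $E^{1/2}$, and
\[
 \A(p,v,\psi)=(\Div v,\ \nabla p,\ \tau\psi-\Gamma p).
\]
The domain $D(\A)$ consists of the states with $p\in H^1(\Omega)$ for which the right-hand side lies in $\Ho$ and $v\cdot n=\int\psi\,d\nu$ on $\dO$. For $z\notin-S$ consider on $H^1(\Omega)$ the form
\[
 a_z(p,u)=z^2\int_\Omega p\bar u+\int_\Omega\nabla p\cdot\nabla\bar u+z\khat(z)\int_\dO p\bar u .
\]
Eliminating $v$ and $\psi$ shows that $(z+\A)(p,v,\psi)=(q,w,\varphi)$ holds if and only if $p\in H^1(\Omega)$ and
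\begin{equation}\label{eq:reduction}
\begin{gathered}
 v=\frac{w-\nabla p}{z},\qquad\psi=\frac{\Gamma p+\varphi}{z+\tau},\\
 a_z(p,u)=z\int_\Omega q\bar u+\int_\Omega w\cdot\nabla\bar u-z\int_\dO\Big(\int\frac{\varphi\,d\nu}{z+\tau}\Big)\bar u
 \quad(u\in H^1(\Omega)).
\end{gathered}
\end{equation}
Let $R(z)$ be the inverse, when it exists, of the operator $H^1(\Omega)\to H^1(\Omega)^*$ defined by $a_z$.

\begin{Theorem}[\cite{DFMP}]\label{thm:DFMP}
The operator $\A$ is injective, and $-\A$ generates a contraction semigroup $T(t)$ on $\Ho$. A point $z\in\C\setminus(-\infty,0]$ belongs to $\sigma(-\A)$ if and only if $R(z)$ does not exist. In that case $z$ is an eigenvalue and $\Re z<0$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 4]{Stahn}}]\label{thm:Stahn}
{\rm(i)} Let $M_1\geq1$ be an increasing function. As $\abs s\to\infty$, we have $\norm{(is+\A)^{-1}}=O(M_1(\abs s))$ if and only if $\norm{R(is)}_{L^2\to L^2}=O(M_1(\abs s)/\abs s)$.

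{\rm(ii)} $\A$ is invertible if and only if $\nu((0,\varepsilon))=0$ for some $\varepsilon>0$.
\end{Theorem}

\section{An upper estimate for the resolvent}\label{sec:upper}
This section proves the first main result.

\begin{Theorem}\label{thm:upper}
For all real $s$ with $\abs s\geq1$,
\[
 \norm{R(is)}_{L^2\to L^2}\leq\frac{C}{\abs s\Re\khat(is)},\qquad
 \norm{(is+\A)^{-1}}\leq\frac{C}{\Re\khat(is)} .
\]
\end{Theorem}

We deduce it from an estimate which involves no boundary condition. Let $V$ be the space of all $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$ and $\partial_nu\in L^2(\dO)$. For $s\geq1$ put
\[
 P=-\Delta-s^2,\qquad\norm u_s^2=\norm{\nabla u}^2+s^2\norm u^2 .
\]

\begin{Theorem}\label{thm:Cauchy}
There is a constant $C$, depending only on $\Omega$, such that
\[
 \norm u_s\leq C\big(\norm{Pu}+s\norm u_\partial+\norm{\partial_nu}_\partial\big)\qquad(u\in V,\ s\geq1).
\]
\end{Theorem}

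The usual proof for star-shaped domains applies Rellich's identity with the vector field $x$. It fails in general because the tangential gradient of $u$ enters with the wrong sign where $x\cdot n<0$. We write $x$ as a difference of two outward fields instead. For outward fields, the Rellich form is almost nonpositive on functions with small Cauchy data and almost nonnegative on functions with zero trace. We show that $u$ is close to a function with zero trace, so that both inequalities apply.

\subsection{Auxiliary definitions}
For a real vector field $X\in C^\infty(\overline\Omega)^d$ define
\[
 Q_X(u)=\int_\Omega2\Re\sum_{j,l}\partial_jX_l\,\partial_ju\,\partial_l\bar u-(\Div X)\big(\abs{\nabla u}^2-s^2\abs u^2\big).
\]
This is linear in $X$, and
\begin{equation}\label{eq:Qcont}
 \abs{Q_X(u)-Q_X(v)}\leq C_X\norm{u-v}_s(\norm u_s+\norm v_s).
\end{equation}
For $u\in V$ Rellich's identity holds (see (L3) in Appendix \ref{apx}):
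\begin{equation}\label{eq:Rellich}
\begin{split}
 Q_X(u)={}&2\Re\int_\Omega Pu\;X\cdot\nabla\bar u+2\Re\int_\dO\partial_nu\;X\cdot\nabla_T\bar u\\
 &+\int_\dO(X\cdot n)\big(\abs{\partial_nu}^2+s^2\abs u^2-\abs{\nabla_Tu}^2\big).
\end{split}
\end{equation}
Here $\nabla_T$ is the tangential gradient. We call $X$ \emph{outward} if $X\cdot n\geq1$ almost everywhere on $\dO$. Such fields exist by (L2).

\subsection{Auxiliary lemmas}
\begin{Lemma}\label{lem:signs}
Let $X$ be outward and $u\in V$. Then
\begin{equation}\label{eq:above}
 Q_X(u)\leq C_X\big(\norm{Pu}\norm{\nabla u}+s^2\norm u_\partial^2+\norm{\partial_nu}_\partial^2\big).
\end{equation}
If $\Gamma u=0$, then
\begin{equation}\label{eq:below}
 Q_X(u)\geq\norm{\partial_nu}_\partial^2-C_X\norm{Pu}\norm{\nabla u}.
\end{equation}
\end{Lemma}
\begin{proof}
For \eqref{eq:above}, insert $2\abs X\abs{\partial_nu}\abs{\nabla_Tu}\leq\abs{\nabla_Tu}^2+\abs X^2\abs{\partial_nu}^2$ into \eqref{eq:Rellich}. If $\Gamma u=0$, the boundary terms in \eqref{eq:Rellich} reduce to $\int_\dO(X\cdot n)\abs{\partial_nu}^2$.
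\end{proof}

The next two lemmas are stationary versions of the hidden regularity and transposition argument of \cite{LLT}. An auxiliary Dirichlet problem with absorption is also used in \cite{BSW}, for exterior problems.

\begin{Lemma}\label{lem:Dirichlet}
For $h\in L^2(\Omega)$ and either sign, the equation $(P\pm is)\phi=h$ has a unique solution $\phi\in H^1_0(\Omega)$. It belongs to $V$, and $\norm\phi_s+\norm{\partial_n\phi}_\partial\leq C\norm h$.
\end{Lemma}
\begin{proof}
The Dirichlet Laplacian is self-adjoint. Hence $\phi$ exists, is unique and satisfies $s\norm\phi\leq\norm h$. It follows that $\norm{P\phi}\leq2\norm h$ and
$\norm{\nabla\phi}^2\leq s^2\norm\phi^2+\norm h\norm\phi\leq2\norm h^2$.
By (L3), $\phi\in V$. Now apply \eqref{eq:below} and $Q_X(\phi)\leq C\norm\phi_s^2$ with a fixed outward field.
\end{proof}

\begin{Lemma}\label{lem:lifting}
If $w\in V$ and $(P-is)w=0$, then
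\[
 \norm w\leq C\norm w_\partial,\qquad\norm w_s^2\leq Cs^2\norm w_\partial^2+\norm{\partial_nw}_\partial\norm w_\partial .
\]
\end{Lemma}
\begin{proof}
Let $\phi\in H^1_0(\Omega)$ solve $(P+is)\phi=w$. By Green's formula and Lemma \ref{lem:Dirichlet},
\[
 \norm w^2=\int_\Omega w\,(P-is)\bar\phi=-\int_\dO w\,\partial_n\bar\phi\leq C\norm w_\partial\norm w .
\]
The second estimate follows from $\norm{\nabla w}^2=s^2\norm w^2+\Re\int_\dO\partial_nw\,\bar w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Cauchy}}
Put $\delta=\norm{Pu}+s\norm u_\partial+\norm{\partial_nu}_\partial$. We may assume that $\delta\leq\norm u_s$. Let $v\in H^1_0(\Omega)$ solve $(P-is)v=(P-is)u$. Lemma \ref{lem:Dirichlet} gives
\[
 \norm v_s+\norm{\partial_nv}_\partial\leq C\norm u_s .
\]
The function $w=u-v\in V$ satisfies $(P-is)w=0$, $\Gamma w=\Gamma u$ and $\norm{\partial_nw}_\partial\leq C\norm u_s$. By Lemma \ref{lem:lifting},
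\[
 s\norm w\leq C\delta,\qquad\norm w_s^2\leq C\delta\norm u_s .
\]
In particular $Pv=Pu-isw$ has norm at most $C\delta$.

Fix an outward field $X$. Multiplying it by a large constant, we may assume that $Y=X+x$ is outward too. By \eqref{eq:below} we have $Q_X(v)\geq-C\delta\norm u_s$. Hence \eqref{eq:Qcont} gives
\[
 Q_X(u)\geq-C\delta^{1/2}\norm u_s^{3/2}.
\]
By \eqref{eq:above} we have $Q_Y(u)\leq C\delta\norm u_s$. Subtracting, we obtain
\[
 \norm u_s^2-(d-1)\big(\norm{\nabla u}^2-s^2\norm u^2\big)=Q_x(u)=Q_Y(u)-Q_X(u)\leq C\delta^{1/2}\norm u_s^{3/2}.
\]
Finally, Green's formula gives
\[
 \norm{\nabla u}^2-s^2\norm u^2\leq\norm{Pu}\norm u+\norm{\partial_nu}_\partial\norm u_\partial\leq C\delta\norm u_s .
\]
Thus $\norm u_s^2\leq C\delta^{1/2}\norm u_s^{3/2}$, that is, $\norm u_s\leq C\delta$.\qed

\subsection{The impedance problem and the proof of Theorem \ref{thm:upper}}
\begin{Proposition}\label{prop:impedance}
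Let $Z\in L^\infty(\dO)$ satisfy $\Re Z\geq\kappa>0$, and put $\Lambda=1+\norm Z_\infty$. Suppose that $s\geq1$, $f\in L^2(\Omega)$, $g\in L^2(\dO)$, and that $u\in H^1(\Omega)$ solves
\[
 -\Delta u-s^2u=f\ \text{ in }\Omega,\qquad\partial_nu+isZu=g\ \text{ on }\dO .
\]
Then $\norm u_s\leq C\kappa^{-1}\big(\Lambda^2\norm f+\Lambda\norm g_\partial\big)$, where $C$ depends only on $\Omega$.
\end{Proposition}
\begin{proof}
Testing with $u$ and taking imaginary parts gives
$s\kappa\norm u_\partial^2\leq\norm f\norm u+\norm g_\partial\norm u_\partial$. Hence
\[
 s\norm u_\partial\leq\big(\kappa^{-1}\norm f\norm u_s\big)^{1/2}+\kappa^{-1}\norm g_\partial .
\]
Theorem \ref{thm:Cauchy} gives $\norm u_s\leq C(\norm f+\norm g_\partial+\Lambda s\norm u_\partial)$. Combine the two estimates, using Young's inequality and $\kappa\leq\Lambda$.
\end{proof}

Now take $Z=\khat(is)$, $\kappa=\rho(s)$ and $g=0$. Since $|\khat(is)|\leq\khat(0)$, we get the first estimate of Theorem \ref{thm:upper} for $s\geq1$. Complex conjugation gives it for $s\leq-1$. The second estimate follows from Theorem \ref{thm:Stahn}(i) for large $\abs s$, and from Theorem \ref{thm:DFMP} and compactness for the remaining $s$.\qed

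\medskip
For $Z=1$, Proposition \ref{prop:impedance} extends the bound of \cite[Theorem 1.8]{BSW}, for $s\geq1$, from smooth to Lipschitz domains. Theorem \ref{thm:Cauchy} also shows that Neumann eigenfunctions of frequency at least $1$ satisfy $\norm u_\partial\geq c\norm u$ on every Lipschitz domain. For smooth domains this is in \cite{BHT}.

\section{The spectrum near the imaginary axis}\label{sec:lower}
The second main result shows that Theorem \ref{thm:upper} is always sharp.

\begin{Theorem}\label{thm:lower}
There are $C>0$ and $s_*\geq2$ such that for every $s\geq s_*$ the operator $-\A$ has an eigenvalue $z$ with
\[
 \abs{z-is}\leq s/8,\qquad0<-\Re z\leq C\rho(s).
\]
Moreover, \eqref{eq:main} holds.
\end{Theorem}

We show that a certain determinant has at least $cs^d$ zeros, each of which gives an eigenvalue near $is$, and that the distances of these eigenvalues to the imaginary axis add up to $O(s^d\rho(s))$. Counting eigenvalues by finite rank modifications and Jensen's formula is a familiar method; see \cite{Sjostrand} for interior damping. In this section $s$ is large and constants do not depend on $s$.

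\subsection{Reduction to a matrix function}
Let $\D=\{\abs{\zeta-1}\leq1/4\}$ and substitute $z=is\zeta$, so that $\Re z=-s\Im\zeta$. Put $b(\zeta)=i\zeta\khat(is\zeta)$. On $\D$ we have $\abs{\tau\pm is\zeta}\geq c(\tau+s)$. Therefore
\begin{equation}\label{eq:b}
\begin{gathered}
 \abs{b(\zeta)}\leq C\varepsilon_s,\qquad\text{where }\varepsilon_s=\int\frac{d\nu}{\tau+s}\to0\text{ as }s\to\infty,\\
 \Big|b(\zeta)-\overline{b(\bar\zeta)}\Big|=\abs{\int\frac{2i\zeta\tau\,d\nu}{\tau^2+s^2\zeta^2}}\leq C\rho(s).
\end{gathered}
\end{equation}

Let $u_j$ be an orthonormal basis of Neumann eigenfunctions with eigenvalues $\lambda_j^2$, $\lambda_j\geq0$, and put $\mu_j=\lambda_j/s$. Let $\Pi$ be the orthogonal projection onto the span of the $u_j$ with $\mu_j\leq2$. By (L4) and (L5),
\begin{equation}\label{eq:rank}
 \operatorname{rank}\Pi\leq Cs^d,\qquad\norm{\Gamma\Pi}_{HS}^2=\sum_{\mu_j\leq2}\norm{u_j}_\partial^2\leq Cs^d .
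\end{equation}

Let $W$ be $H^1(\Omega)$ with the norm $s^{-1}\norm\cdot_s$. By (L1), $\Gamma:W\to L^2(\dO)$ has norm at most $Cs^{1/2}$. Let $L(\zeta):W\to W^*$ be the operator of the form $s^{-2}a_{is\zeta}$, and put $K=L+4\Pi$. Then
\[
 K(\zeta)=K_0(\zeta)+s^{-1}b(\zeta)\Gamma^*\Gamma,
\]
where $K_0$ is diagonal in the basis $(u_j)$, with entries $\mu_j^2-\zeta^2+4\cdot1_{\{\mu_j\leq2\}}$. Since $\abs\zeta^2\leq2$, these entries have real part at least $(1+\mu_j^2)/4$. Thus $\|K_0^{-1}\|_{W^*\to W}\leq4$. For large $s$ it follows that $K$ is invertible on $\D$, with $\|K^{-1}\|\leq8$ and $\|K^{-1}-K_0^{-1}\|\leq C\varepsilon_s$.

On the range of $\Pi$ define
\[
 F(\zeta)=I-4\Pi K(\zeta)^{-1}\Pi,\qquad F_0(\zeta)=I-4\Pi K_0(\zeta)^{-1}\Pi .
\]
Both are holomorphic near $\D$. The matrix $F_0$ is diagonal with entries $(\mu_j^2-\zeta^2)/(\mu_j^2-\zeta^2+4)$. So on $\D$ we have
\begin{equation}\label{eq:F0}
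 \norm F+\norm{F_0}\leq C,\qquad\norm{F-F_0}\leq C\varepsilon_s,\qquad\|F_0(\zeta)^{-1}\|\leq\frac{C}{\abs{\Im\zeta}} .
\end{equation}
In particular $\|F(\zeta_*)^{-1}\|\leq C$ at $\zeta_*=1+i/8$, for large $s$.

\begin{Lemma}\label{lem:F}
Let $\zeta\in\D$.
\begin{enumerate}
 \item[(i)] If $\det F(\zeta)=0$, then $is\zeta$ is an eigenvalue of $-\A$ and $\Im\zeta>0$.
 \item[(ii)] If $\Im\zeta<0$, then $\|F(\zeta)^{-1}\|\leq C/\abs{\Im\zeta}$.
 \item[(iii)] In the trace norm, $\|F(\zeta)-F(\bar\zeta)^*\|_{\rm tr}\leq Cs^{d-1}\rho(s)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $Ff=0$ and $f\neq0$, then $u=K^{-1}f\neq0$ and $Lu=f-4\Pi u=0$. Apply Theorem \ref{thm:DFMP}.

(ii) Here $\Re z>0$, so $R(z)$ exists and $\Re(a_z(u,u)/z)\geq\Re z\norm u^2$. This gives $\|L^{-1}\|_{L^2\to L^2}\leq s^2/(\abs z\Re z)\leq C/\abs{\Im\zeta}$. By the resolvent identity, $F^{-1}=I+4\Pi L^{-1}\Pi$.

(iii) Since $K_0(\bar\zeta)^*=K_0(\zeta)$, the resolvent identity gives
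\[
 F(\zeta)-F(\bar\zeta)^*=\frac4s\Big(b(\zeta)-\overline{b(\bar\zeta)}\Big)\big(\Gamma K(\bar\zeta)^{-1}\Pi\big)^*\big(\Gamma K(\zeta)^{-1}\Pi\big).
\]
Since $K_0$ commutes with $\Pi$, it also gives
\[
 \Gamma K^{-1}\Pi=\big(I-s^{-1}b\,\Gamma K^{-1}\Gamma^*\big)\,\Gamma\Pi\,\big(\Pi K_0^{-1}\Pi\big).
\]
The outer factors are uniformly bounded on $L^2(\dO)$ and $L^2(\Omega)$ respectively. So $\|\Gamma K^{-1}\Pi\|_{HS}^2\leq Cs^d$ by \eqref{eq:rank}. Now use \eqref{eq:b}.
\end{proof}

\subsection{The zeros of the determinant}
Let $\mathcal Z$ be the family of zeros of $\det F$ in $\{\abs{\zeta-1}\leq1/8\}$, repeated according to multiplicity.

\begin{Lemma}\label{lem:sum}
We have $\sum_{\zeta\in\mathcal Z}\Im\zeta\leq Cs^{d-1}\rho(s)$.
\end{Lemma}
\begin{proof}
Let $\D^+$ be the closed upper half of $\D$. By Lemma \ref{lem:F}(i), the function $g(\zeta)=\det F(\zeta)/\det F(\bar\zeta)^*$ is holomorphic near $\D^+$, has the same zeros there as $\det F$, and has modulus $1$ on the real diameter. Recall that $\abs{\det(I+H)}\leq\exp\norm H_{\rm tr}$. With Lemma \ref{lem:F}(ii), (iii) and the bound on $F(\zeta_*)^{-1}$, this yields
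\[
 \log\abs{g(\zeta)}\leq\frac{Cs^{d-1}\rho(s)}{\Im\zeta}\quad(\Im\zeta>0),\qquad-\log\abs{g(\zeta_*)}\leq Cs^{d-1}\rho(s).
\]
Let $\mathcal G$ and $\omega$ be the Green function and the harmonic measure of the half disk with pole $\zeta_*$. They arise from those of the disk by odd reflection. Hence $d\omega\leq C\Im\zeta\,\abs{d\zeta}$ on the semicircle. By Hopf's lemma, $\mathcal G(\zeta)\geq c\Im\zeta$ for $\zeta\in\D^+$ with $\abs{\zeta-1}\leq1/8$. The Poisson--Jensen formula now gives
\[
 c\sum_{\zeta\in\mathcal Z}\Im\zeta\leq\int_{\partial\D^+}\log\abs g\,d\omega-\log\abs{g(\zeta_*)}\leq Cs^{d-1}\rho(s).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:count}
For large $s$ the family $\mathcal Z$ has at least $cs^d$ members.
\end{Lemma}
\begin{proof}
The functions $h_s=s^{-d}\log\abs{\det F}$ and $h_s^0=s^{-d}\log\abs{\det F_0}$ are subharmonic in the interior of $\D$. By \eqref{eq:rank} and \eqref{eq:F0} they are bounded above on $\D$ and bounded below at $\zeta_*$, uniformly for large $s$. So both families are relatively compact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hormander}.

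For fixed non-real $\zeta$ we have $F_0^{-1}F=I+O(\varepsilon_s)$, and therefore $h_s(\zeta)-h_s^0(\zeta)\to0$ as $s\to\infty$. It follows that $h_s-h_s^0\to0$ in $L^1_{\rm loc}$. Choose a smooth function $0\leq\chi\leq1$ which is supported in $\{\abs{\zeta-1}\leq1/8\}$ and equals $1$ near $\zeta=1$. Testing $h_s-h_s^0$ with $\Delta\chi$ gives
\[
 \sum_{\zeta\in\mathcal Z}\chi(\zeta)=\sum_j\chi(\mu_j)+o(s^d).
\]
By Weyl's law (L4), the right-hand side is at least $cs^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
By Lemmas \ref{lem:sum} and \ref{lem:count}, some $\zeta\in\mathcal Z$ satisfies $\Im\zeta\leq C\rho(s)/s$. By Lemma \ref{lem:F}(i), $z=is\zeta$ is the required eigenvalue.

The upper bound in \eqref{eq:main} is Theorem \ref{thm:upper}. For $s\geq2s_*$, take the eigenvalue $z$ that belongs to $s/2$ and put $\sigma=\Im z\in[1,s]$. Then
\[
 \norm{(i\sigma+\A)^{-1}}\geq\frac1{\abs{\Re z}}\geq\frac{c}{\rho(s/2)}\geq\frac{c}{4\rho(s)} .
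\]
For $1\leq s\leq2s_*$ the lower bound holds after decreasing $c$.\qed

\section{Optimal decay rates}\label{sec:decay}
Put $B=\A(1+\A)^{-2}$ and $N(t)=\norm{T(t)B}$. The relation $\xx_0=B\xx$ means that $\xx=\A^{-1}\xx_0+2\xx_0+\A\xx_0$. Hence $N(t)^2$ is comparable to the best constant in
\[
 E(t,\xx_0)\leq\text{const}\cdot\big(E_1(\xx_0)+E(\A^{-1}\xx_0)\big)\qquad(\xx_0\in D(\A)\cap\operatorname{ran}\A).
\]
If $\A$ is invertible, then $N(t)^2$ is comparable to $\sup_{E_1(\xx_0)\leq1}E(t,\xx_0)$. Otherwise this supremum does not tend to zero \cite{BD}, so the initial states have to be restricted. Define the non-increasing functions
\[
 \Phi(t)=\sup_{s\geq1}s^{-1}e^{-t\rho(s)},\qquad\Psi(t)=\sup_{\tau\in S,\ \tau\leq1}\tau e^{-t\tau}.
\]

\begin{Theorem}\label{thm:decay}
There are $c,C>0$ such that for all $t\geq0$
\[
 c\big(\Phi(Ct)+\Psi(Ct)\big)\leq N(t)\leq C\big(\Phi(ct)+\Psi(ct)\big).
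\]
If $\A$ is invertible, then $\Psi$ can be omitted and \eqref{eq:rate} holds.
\end{Theorem}

We will repeatedly use that
\begin{equation}\label{eq:exp}
 e^{-\varepsilon t}\leq\Phi(\varepsilon t/\rho(1))\qquad(\varepsilon>0).
\end{equation}
If $\A$ is invertible, then $\Psi(t)\leq e^{-\varepsilon t}$ for some $\varepsilon>0$ by Theorem \ref{thm:Stahn}(ii). So the second assertion follows from the first. We write $G(z)=(z+\A)^{-1}$.

\subsection{The resolvent and the spectrum near $0$}
\begin{Lemma}\label{lem:low}
There is $r_0\in(0,1]$ with the following property. If $0<\abs z\leq r_0$ and $\abs{z+\tau}\geq\abs z/4$ for all $\tau\in S$, then $G(z)$ exists and $\norm{G(z)}\leq C/\abs z$.
\end{Lemma}
\begin{proof}
For such $z$ and $\tau\in S$ we have $\tau\leq5\abs{z+\tau}$. Hence
\[
 \int\frac{d\nu}{\abs{z+\tau}^2}\leq\frac C{\abs z},\qquad
 |\khat(z)-\khat(0)|\leq\int\min\Big(4,\frac{5\abs z}\tau\Big)\frac{d\nu}\tau\to0\quad\text{as }z\to0 .
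\]
Let $u_\dO$ be the mean of $u\in H^1(\Omega)$ over $\dO$, and put $[u]^2=\norm{\nabla u}^2+\abs z\abs{u_\dO}^2$. Poincar\'e's inequality gives $\abs z^{1/2}(\norm u+\norm u_\partial)\leq C[u]$ and
\[
 a_z(p,u)=\int_\Omega\nabla p\cdot\nabla\bar u+z\khat(0)\abs\dO\,p_\dO\overline{u_\dO}+o(1)[p][u]\quad\text{as }z\to0 .
\]
The main part is diagonal with respect to $H^1(\Omega)=\{u_\dO=0\}\oplus\C$, and it is uniformly invertible in the norm $[\cdot]$. So the same is true of $a_z$ if $r_0$ is small.

Let $\yy=(q,w,\varphi)\in\Ho$. The right-hand side of the last equation in \eqref{eq:reduction} has modulus at most $C\norm\yy[u]$. Thus there is a unique solution $p$, and $[p]\leq C\norm\yy$. The formulas for $v$ and $\psi$ now give $\norm{(p,v,\psi)}\leq C\norm\yy/\abs z$.
\end{proof}

\begin{Lemma}\label{lem:lowspec}
There is $\tau_*\in(0,1]$ such that, for every $\tau_0\in S\cap(0,\tau_*]$, the interval $[\tau_0/2,\tau_0]$ contains an approximate eigenvalue of $\A$.
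\end{Lemma}
\begin{proof}
Suppose first that the interval contains a non-isolated point $\lambda$ of $S$. For each $\varepsilon>0$ there is a nonzero $\psi\in L^2_\nu$, independent of $x$ and supported in $\abs{\tau-\lambda}<\varepsilon$, with $\int\psi\,d\nu=0$. Then $\xx=(0,0,\psi)\in D(\A)$ and $\norm{(\A-\lambda)\xx}\leq\varepsilon\norm\xx$.

Otherwise $S\cap[\tau_0/2,\tau_0]$ consists of finitely many isolated atoms of $\nu$. For $\lambda>0$ let $\mu(\lambda)$ be the second eigenvalue of the Steklov problem
\[
 -\Delta u+\lambda^2u=0\ \text{ in }\Omega,\qquad\partial_nu=\mu u\ \text{ on }\dO .
\]
By the min-max principle and (L1), $\mu$ is continuous and bounded below by a constant $\mu_*>0$. Choose $\tau_*$ with $\tau_*\khat(0)<\mu_*$. Consider
\[
 h(\lambda)=\lambda\khat(-\lambda)=\int\frac{\lambda\,d\nu(\tau)}{\tau-\lambda},
\]
which tends to $+\infty$ as $\lambda\uparrow\tau_0$. If $S$ meets $[\tau_0/2,\tau_0)$, let $\tau_1$ be its largest point there. Then $h(\lambda)\to-\infty$ as $\lambda\downarrow\tau_1$. If not, let $\tau_1=\tau_0/2$. Then $h(\tau_1)\leq\tau_0\khat(0)<\mu_*$. In both cases $h(\lambda)=\mu(\lambda)$ for some $\lambda\in(\tau_1,\tau_0)$. The Steklov eigenfunction $u$ then satisfies $a_{-\lambda}(u,\cdot)=0$. By \eqref{eq:reduction}, $\lambda$ is an eigenvalue of $\A$.
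\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:decay}}
Every approximate eigenvalue $\lambda$ of $\A$ satisfies
\[
 N(t)\geq\abs\lambda\abs{1+\lambda}^{-2}e^{-t\Re\lambda}.
\]
Theorem \ref{thm:lower} thus gives $N(t)\geq cs^{-1}e^{-Ct\rho(s)}$ for $s\geq s_*$. As $\rho$ is decreasing, this extends to $s\geq1$ with a smaller $c$. Hence $N(t)\geq c\Phi(Ct)$. Lemma \ref{lem:lowspec} gives $N(t)\geq\tau e^{-t\tau}/8$ for $\tau\in S\cap(0,\tau_*]$. The values $\tau\in(\tau_*,1]$ contribute at most $e^{-t\tau_*}$ to $\Psi(t)$, and this is covered by \eqref{eq:exp} after enlarging $C$.\qed

\subsection{Proof of the upper bound in Theorem \ref{thm:decay}}
As in \cite{BT,BCT,RSS}, Plancherel's theorem is what avoids a logarithmic loss. We apply it separately on each step of a staircase contour, so that no regularity of $\rho$ is needed.

\emph{Step 1: The contour.} Put $r=r_0/2$. By Theorems \ref{thm:DFMP} and \ref{thm:upper} we can choose $\theta\in(0,1]$ so small that $\eta=\theta\rho$ satisfies $\eta(r)\leq r$ and $\norm{G(is)}\leq1/(2\eta(\abs s))$ for $\abs s\geq r$. A Neumann series gives
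\begin{equation}\label{eq:strip}
 \norm{G(\xi+is)}\leq1/\eta(\abs s)\qquad(\abs s\geq r,\ \abs\xi\leq\eta(\abs s)).
\end{equation}
Let $\eta_j=2^{-j}\eta(r)$, and define $r=s_0<s_1<\dots$ by $\eta(s_j)=\eta_j$. Since $N$ is bounded and $\Phi(t)\geq e^{-t\rho(1)}$, we may assume that $t\geq2/\eta_0$. Choose $J$ with $1/2<t\eta_J\leq1$.

Let $\xx,\yy\in\Ho$ be unit vectors. We have $T(t)B=\int_0^\infty(1-\tau)e^{-\tau}T(t+\tau)\,d\tau$. By Parseval's formula,
\begin{equation}\label{eq:inversion}
 \langle T(t)B\xx,\yy\rangle=\frac1{2\pi i}\int_{\Re z=\eta_J}e^{tz}m(z)\langle G(z)\xx,\yy\rangle\,dz,\qquad m(z)=\frac{-z}{(1-z)^2}.
\end{equation}
The integral converges absolutely. For $\Re z\leq1/2$ we have $\abs{m(z)}\leq\min(4\abs z,\abs z^{-1})$ and $\abs{m'(z)}\leq C\abs z^{-2}$.

For $0\leq j<J$ let $\gamma_j$ be the polygonal path
\[
 -\eta_j+is_j\ \to\ -\eta_{j+1}+is_j\ \to\ -\eta_{j+1}+is_{j+1}.
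\]
Let $\gamma_J$ be the path $-\eta_J+is_J\to\eta_J+is_J\to\eta_J+i\infty$. By \eqref{eq:strip} we may replace the line in \eqref{eq:inversion} by three pieces: the path $\gamma=\gamma_0+\dots+\gamma_J$, its mirror image in the real axis (traversed upwards), and the path
\[
 \gamma_{\rm low}:\quad-\eta_0-ir\ \to\ \eta_J-ir\ \to\ \eta_J+ir\ \to\ -\eta_0+ir .
\]

\emph{Step 2: High frequencies.} On $\gamma_j$, for $0\leq j\leq J$, we have
\[
 \abs z\geq s_j,\qquad\abs{e^{tz}}\leq Ce^{-t\eta_j/2},\qquad\norm{G(z)}\leq2/\eta_j .
\]
The last bound comes from \eqref{eq:strip}, and from $\norm{G(z)}\leq1/\Re z$ on the infinite ray. We claim that
\begin{equation}\label{eq:Plancherel}
 \int_{\gamma_j}\norm{G(z)\xx}^2+\norm{G(z)^*\yy}^2\,\abs{dz}\leq C/\eta_j .
\end{equation}
The horizontal part has length at most $2\eta_j$, so there the pointwise bound suffices. On the vertical part the resolvent identity gives $\norm{G(z)\xx}\leq5\norm{G(\eta_j+i\Im z)\xx}$. By Plancherel's theorem,
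\[
 \int_\R\norm{G(\eta_j+is)\xx}^2ds=2\pi\int_0^\infty e^{-2\eta_j\tau}\norm{T(\tau)\xx}^2d\tau\leq\pi/\eta_j .
\]
The adjoint is treated in the same way, which proves \eqref{eq:Plancherel}.

Integrate by parts along $\gamma$. The boundary term at $-\eta_0+ir$ is $O(e^{-t\eta_0})$, and the one at infinity vanishes. What remains is
\[
 \frac1t\sum_{j=0}^J\int_{\gamma_j}e^{tz}\Big(m(z)\langle G(z)\xx,G(z)^*\yy\rangle-m'(z)\langle G(z)\xx,\yy\rangle\Big)dz .
\]
We use \eqref{eq:Plancherel} for the first term. For the second we use $\int_{\gamma_j}\abs z^{-2}\abs{dz}\leq C/s_j$, which holds because $\eta_j\leq s_j$. The expression is then bounded in modulus by
\[
 C\sum_{j=0}^J\frac1{t\eta_j}\cdot\frac{e^{-\theta t\rho(s_j)/2}}{s_j}\leq C\,\Phi(\theta t/2),
\]
since $s_j\geq r$ and $\sum_{j\leq J}(t\eta_j)^{-1}\leq4$. The mirror image of $\gamma$ obeys the same estimate.

\emph{Step 3: Low frequencies.} Put
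\[
 \tau_-=\max\big(S\cap[0,1/t]\big),\qquad\tau_+=\min\big(\{\eta_0\}\cup(S\cap[1/t,\infty))\big).
\]
Then $\tau_-\leq e\Psi(t)$ and $1/t\leq\tau_+\leq\eta_0$. Let $a=0$ if $\tau_+\leq8\tau_-$, and $a=\tau_+/2$ otherwise. Let $\gamma_a$ be the path $-\eta_0-ir\to-a\to-\eta_0+ir$. Since $a\leq\eta_0/2$,
\[
 \int_{\gamma_a}\abs{e^{tz}}\abs{dz}\leq Ce^{-at}/t .
\]
Points $z$ on or between $\gamma_a$ and $\gamma_{\rm low}$ satisfy $\abs z\leq r_0$ and $\Re z+\abs{\Im z}\geq-a$. For $\tau\geq2a$ this gives $\abs{z+\tau}\geq(\tau-a)/\sqrt2\geq\tau/(2\sqrt2)$, and hence $\abs{z+\tau}\geq\abs z/4$. Note that $\norm{m(z)G(z)}\leq C$ wherever Lemma \ref{lem:low} applies and $\Re z\leq1/2$.

\emph{Case 1: $\tau_+\leq8\tau_-$.} Here $a=0$, so Lemma \ref{lem:low} applies at all these points except $z=0$. The integrand is bounded there, so we may replace $\gamma_{\rm low}$ by $\gamma_a$. The integral is at most $C/t\leq8C\tau_-\leq C'\Psi(t)$.

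\emph{Case 2: $\tau_+>8\tau_-$.} Now $S\subset[0,\tau_-]\cup[2a,\infty)$. So Lemma \ref{lem:low} applies at all these points with $\abs z\geq2\tau_-$, $z\neq0$, and also on the circle $\abs z=2\tau_-$ if $\tau_->0$. This circle lies to the right of $\gamma_a$. By Cauchy's theorem we may replace $\gamma_{\rm low}$ by $\gamma_a$ together with the circle. (If $\tau_-=0$, use a small circle and let its radius tend to $0$.) The circle contributes at most $C\tau_-e^{2t\tau_-}\leq C\Psi(t)$. The path $\gamma_a$ contributes at most $C\tau_+e^{-t\tau_+/2}$. This is bounded by $C\Psi(t/2)$ if $\tau_+\in S$, and by $Ce^{-t\eta_0/2}$ otherwise.

Adding Steps 2 and 3 and using \eqref{eq:exp} completes the proof.\qed

\subsection{The logarithmic loss}
The function $M=1/\rho$ has \emph{positive increase} if there are $c,\alpha>0$ with $M(\sigma)/M(s)\geq c(\sigma/s)^\alpha$ for $\sigma\geq s\geq1$. Put $M_{\log}(s)=M(s)(\log(1+M(s))+\log(1+s))$. The following result answers Question 3. For the interval, part (i) is in \cite{Stahn} and part (ii) goes back to \cite{RSS}. We write $\asymp$ for comparability up to constant factors.

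\begin{Proposition}\label{prop:Q3}
Suppose that $\A$ is invertible.
\begin{enumerate}
 \item[(i)] For large $t$ we have $c/M^{-1}(Ct)\leq N(t)\leq C/M_{\log}^{-1}(ct)$.
 \item[(ii)] We have $N(t)=O(1/M^{-1}(ct))$ for some $c>0$ if and only if $M$ has positive increase. In that case $N(t)\asymp1/M^{-1}(t)$ as $t\to\infty$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $t$ be large and $\sigma=M^{-1}(t)$. Then $\Phi(t)\geq1/(e\sigma)$, which gives the lower bound in (i). The upper bound follows from Theorem \ref{thm:upper} and the Batty--Duyckaerts theorem \cite{BD}. That theorem turns a bound $O(M(\abs s))$ for the resolvent on the whole imaginary axis into $\|T(t)\A^{-1}\|=O(1/M_{\log}^{-1}(ct))$.

If $M$ has positive increase, then for $1\leq s\leq\sigma$
\[
 s^{-1}e^{-t/M(s)}\leq\sigma^{-1}(\sigma/s)e^{-c(\sigma/s)^\alpha}\leq C/\sigma .
\]
Thus $\Phi(t)\asymp1/M^{-1}(t)$. Positive increase also gives $M^{-1}(2t)\leq CM^{-1}(t)$, so Theorem \ref{thm:decay} yields $N(t)\asymp1/M^{-1}(t)$.

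Conversely, suppose that $N(t)=O(1/M^{-1}(ct))$. Insert $t=2M(s)/c$ into the lower bound of Theorem \ref{thm:decay}. This gives $M^{-1}(2M(s))\leq\Lambda s$ for some $\Lambda>1$ and all large $s$. Hence $M(\Lambda s)\geq2M(s)$, and iteration gives positive increase.
\end{proof}

\section{Examples}\label{sec:examples}
In all examples $\Omega$ is an arbitrary bounded Lipschitz domain and $t\to\infty$.

\subsection{Tempered fractional kernels}
Let $k(t)=e^{-\varepsilon t}t^{\beta-1}$ with $\varepsilon>0$ and $0<\beta<1$. Then $\khat(z)$ is a positive multiple of $(z+\varepsilon)^{-\beta}$, and $M(s)\asymp s^\beta$. Hence
\[
 \sup_{E_1(\xx_0)\leq1}E(t,\xx_0)\asymp t^{-2/\beta}.
\]
For $d\geq2$, the upper bound was obtained in \cite{Stahn} for $\beta>2/3$ on smooth domains and for $\beta>1/2$ on the square, and the lower bound on the disk.

\subsection{Exponential kernels}
For $k(t)=e^{-t}$ we have $M(s)=1+s^2$, so the same supremum is comparable to $t^{-1}$. This kernel violates the hypothesis on $\khat$ in \cite{Stahn} for every $\alpha\geq0$.

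\subsection{A slowly varying impedance}
Let $d\nu=(\log\tau)^{-2}d\tau$ on $(e,\infty)$. Then $M(s)\asymp\log s$, and \eqref{eq:rate} gives $-\log N(t)\asymp\sqrt t$. On the other hand $\log M^{-1}(t)\asymp t$. So for this kernel the stronger estimate proposed in Question 3 fails on every domain.

\subsection{A singularity at zero}
If $S$ contains an interval $[0,\varepsilon]$, then $\Psi(t)\asymp1/t$. If in addition $M(s)\asymp s^\beta$ with $0<\beta\leq2$, then $N(t)\asymp t^{-\min(1,1/\beta)}$.

\section{Further research}\label{sec:further}
Theorem \ref{thm:decay} does not identify the constants in the time variable. They are irrelevant in the situation of Proposition \ref{prop:Q3}(ii), but they matter for slowly varying impedances, and it would be interesting to relate them to the geometry of $\Omega$. Our proof of Theorem \ref{thm:Cauchy} uses the Cauchy data on all of $\dO$. We do not know which proper subsets of a Lipschitz boundary can carry the damping without changing the rate.

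\appendix
\section{Facts about Lipschitz domains}\label{apx}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. For $d=1$ the following facts are elementary.
\begin{enumerate}
 \item[(L1)] The trace $\Gamma:H^1(\Omega)\to L^2(\dO)$ is compact, and $\norm u_\partial^2\leq C\norm u\norm u_{H^1}$. Poincar\'e's inequality $\norm u_{H^1}\leq C\norm{\nabla u}$ holds if $u$ has mean zero over $\Omega$ or over $\dO$. See \cite{Grisvard,Necas}.
 \item[(L2)] There is a real field $X\in C^\infty(\overline\Omega)^d$ with $X\cdot n\geq1$ almost everywhere on $\dO$ \cite[Lemma 1.5.1.9]{Grisvard}.
 \item[(L3)] If $u\in H^1(\Omega)$ and $\Delta u\in L^2(\Omega)$, then $\partial_nu\in L^2(\dO)$ if and only if $\Gamma u\in H^1(\dO)$; see \cite[\S5.1.2, \S5.2.1]{Necas} or \cite[Theorem 4.24]{McLean}. Moreover, $C^\infty(\overline\Omega)$ is dense in $V$ for the norm $\norm u_{H^1}+\norm{\Delta u}+\norm{\partial_nu}_\partial+\norm{\Gamma u}_{H^1(\dO)}$; see \cite{CD} and \cite[Appendix A]{MS}. Identity \eqref{eq:Rellich} follows from the divergence theorem for smooth $u$, and therefore holds on $V$.
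 \item[(L4)] The Neumann eigenvalues obey Weyl's law: $\#\{j:\lambda_j\leq\lambda\}\sim c_d\abs\Omega\lambda^d$ as $\lambda\to\infty$, with $c_d>0$. See \cite{NS}.
 \item[(L5)] The Neumann heat kernel is bounded by $Ct^{-d/2}$ for $0<t\leq1$ \cite[Section 2.4]{Davies}. Taking $t=s^{-2}$ gives $\sum_{\lambda_j\leq2s}\abs{u_j}^2\leq Cs^d$ in $\Omega$ for $s\geq1$. The sum belongs to $W^{1,1}(\Omega)$, so its trace obeys the same bound almost everywhere on $\dO$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AW} M. Akil and A. Wehbe, Stabilization of multidimensional wave equation with locally boundary fractional dissipation law under geometric conditions, \emph{Math. Control Relat. Fields} 9 (2019), 97--116.
\bibitem{AHR} K. Ammari, F. Hassine and L. Robbiano, \emph{Stabilization for Some Fractional-Evolution Systems}, Springer, 2022.
\bibitem{BHT} A. Barnett, A. Hassell and M. Tacy, Comparable upper and lower bounds for boundary values of Neumann eigenfunctions and tight inclusion of eigenvalues, \emph{Duke Math. J.} 167 (2018), 3059--3114.
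\bibitem{BSW} D. Baskin, E. A. Spence and J. Wunsch, Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations, \emph{SIAM J. Math. Anal.} 48 (2016), 229--267.
\bibitem{BCT} C. J. K. Batty, R. Chill and Y. Tomilov, Fine scales of decay of operator semigroups, \emph{J. Eur. Math. Soc.} 18 (2016), 853--929.
\bibitem{BD} C. J. K. Batty and T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, \emph{J. Evol. Equ.} 8 (2008), 765--780.
\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010), 455--478.
\bibitem{CD} M. Costabel and M. Dauge, Un r\'esultat de densit\'e pour les \'equations de Maxwell r\'egularis\'ees dans un domaine lipschitzien, \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 849--854.
\bibitem{CF} P. Cummings and X. Feng, Sharp regularity coefficient estimates for complex-valued acoustic and elastic Helmholtz equations, \emph{Math. Models Methods Appl. Sci.} 16 (2006), 139--160.
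\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DFMP} W. Desch, E. Fa\v{s}angov\'a, J. Milota and G. Propst, Stabilization through viscoelastic boundary damping: a semigroup approach, \emph{Semigroup Forum} 80 (2010), 405--415.
\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986), 149--192.
\bibitem{McLean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{Melenk} J. M. Melenk, \emph{On Generalized Finite Element Methods}, PhD thesis, University of Maryland, 1995.
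\bibitem{MS} A. Moiola and E. A. Spence, Is the Helmholtz equation really sign-indefinite?, \emph{SIAM Rev.} 56 (2014), 274--312.
\bibitem{Necas} J. Ne\v{c}as, \emph{Les m\'ethodes directes en th\'eorie des \'equations elliptiques}, Masson, 1967.
\bibitem{NS} Yu. Netrusov and Yu. Safarov, Weyl asymptotic formula for the Laplacian on domains with rough boundaries, \emph{Comm. Math. Phys.} 253 (2005), 481--509.
\bibitem{RSS} J. Rozendaal, D. Seifert and R. Stahn, Optimal rates of decay for operator semigroups on Hilbert spaces, \emph{Adv. Math.} 346 (2019), 359--388.
\bibitem{Sjostrand} J. Sj\"ostrand, Asymptotic distribution of eigenfrequencies for damped wave equations, \emph{Publ. Res. Inst. Math. Sci.} 36 (2000), 573--611.
\bibitem{Spence} E. A. Spence, Wavenumber-explicit bounds in time-harmonic acoustic scattering, \emph{SIAM J. Math. Anal.} 46 (2014), 2987--3024.
\bibitem{Stahn} R. Stahn, On the decay rate for the wave equation with viscoelastic boundary damping, \emph{J. Differential Equations} 265 (2018), 2793--2824. Theorem numbers refer to arXiv:1701.01013.
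\end{thebibliography}

\end{document}
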